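\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\env}{env}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\vol}{vol}

\title{Unimodal Regression on Planar and Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given heights $t$ on the vertices of a planar graph, we want the heights $s$ that are closest to $t$ in squared error and have a single peak, or peaks only at prescribed vertices. We give a deterministic algorithm that finds a $(1+\eps)$-approximation in quasi-polynomial time. It applies to every $\ell_p$ error with fixed integer $p$, to terrain carving, and to all graphs that exclude a fixed minor. The exact problem is NP-hard on planar triangulations, with or without a Lipschitz constraint, and on general graphs the squared error is NP-hard to approximate within a logarithmic factor.
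\end{abstract}

\section{Introduction}

A terrain is commonly stored as a planar graph with a height at each vertex. Measured heights are noisy, and the noise creates many small pits and peaks. A single false pit is enough to interrupt a computed river, so such extrema are removed before the terrain is analyzed. One can fill a pit, cut a channel out of it, or do some of each~\cite{Soille}. Channels can be shared among pits, which makes the best choice a global one. The basic question is how to remove all unwanted pits while changing the heights as little as possible. We negate the heights and speak of peaks instead, so that channels become ridges.

\paragraph{Problem statement.}
Let $G=(V,A)$ be a connected undirected graph with $n\ge2$ vertices, and let $R\subseteq V$ be a nonempty set of permitted peaks. A function $s:V\to\reals$ is
\begin{itemize}
\item[(U)] \emph{$R$-unimodal} if from every vertex there is a path to $R$ along which $s$ never decreases;
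\item[(L)] \emph{$\gamma$-Lipschitz} if $|s(u)-s(v)|\le\gamma$ for every edge $uv$.
\end{itemize}
It is \emph{unimodal} if (U) holds for some one-element set $R$, or equivalently, if every nonempty set $\{v:s(v)\ge\theta\}$ is connected. When the values are distinct, this says that $s$ has exactly one local maximum.

Fix an integer $p\ge1$; the main case is $p=2$. Given $t:V\to\mathbb{Q}$, the \emph{unimodal regression} (UR) problem asks for a unimodal (or $R$-unimodal) function $s$ that minimizes $\|s-t\|_p$. \emph{Lipschitz unimodal regression} (LUR) adds the constraint (L), and \emph{carving} adds the constraint $s\ge t$.

We will solve a more general problem. In \emph{discrete UR} the values of $s$ come from a given finite set $\Lambda\subset\mathbb{Q}$. Each vertex has an error function $e_v:\Lambda\to\mathbb{Q}_{\ge0}\cup\{\infty\}$ that is first nonincreasing and then nondecreasing, and we minimize $\sum_v e_v(s(v))$ over $R$-unimodal functions. Throughout, $h\ge3$ is an integer such that $G$ has no $K_h$ minor, unless we say otherwise; for planar graphs $h=5$. Running times omit a factor polynomial in the bit length of the input.

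\paragraph{Related work.}
Least-squares UR on a path takes linear time~\cite{Stout}. Agarwal, Phillips and Sadri~\cite{APS} solved LUR in near-linear time on paths and trees. Their motivation was terrain simplification. They pointed out that no efficient algorithm was known for simplification under the $\ell_2$ error, and they left UR and LUR on planar graphs open. If the uphill direction of every edge is given, the problem becomes isotonic regression, which is convex and can be solved to high accuracy in almost-linear time~\cite{Chen}. The difficulty of UR lies in choosing the directions.

Under the $\ell_\infty$ error, simplification on surfaces is well understood through persistence~\cite{EMP,BLW}; see also~\cite{Gray} for heights confined to intervals. Much less is known for errors that are summed over the vertices. Silveira and van Oostrum~\cite{SvO} showed that optimal filling is easy, and that carving with minimum total displacement is NP-hard and admits a logarithmic approximation. Numerical solvers exist as well, e.g.~\cite{Kissi}. We know of no earlier approximation ratio for least-squares UR on planar graphs, and of no sublogarithmic ratio for carving.

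Discrete UR contains the \emph{priority Steiner tree} problem, in which each terminal must be joined to a source by a path of at least its own priority, and higher priorities cost more. With arbitrary costs and an unbounded number of priorities, the best ratios known for it are logarithmic~\cite{CNS,SKS}, and to our knowledge this is so even in planar graphs. For a single priority there are approximation schemes with edge weights~\cite{BKM,CA} and constant ratios with vertex weights~\cite{DHK}, in both planar and minor-free graphs.

\paragraph{Our results.}
We give a deterministic $(1+\eps)$-approximation for UR and for carving on $K_h$-minor-free graphs, with running time
\[
2^{(h\,\eps^{-1}\log n)^{O(1)}}
\]
(Section~\ref{sec:ur}). There is no restriction on the range of the heights or on the number of distinct heights. The same method gives a quasi-polynomial approximation scheme for priority Steiner trees in these graphs. Section~\ref{sec:hard} shows that, unless $\mathrm{NP}$ has quasi-polynomial algorithms, neither the approximation nor a restriction on the graph can be avoided. Exact UR and LUR are NP-hard on planar triangulations, and $\|s-t\|_p^p$ is hard to approximate within $\Omega(\log n)$ on general graphs. For LUR with finite $\gamma$ we prove only the hardness result.

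The algorithm splits the instance recursively along cheap separators, as in~\cite{AW,CA,FM}. In a Steiner tree problem one can buy a separating path, and everything that crosses the path is then connected. Here this fails: a purchased ridge does nothing for a \emph{higher} ridge that crosses it, and the optimal solution may have ridges at $n$ different heights. We get around this in two steps.

In Section~\ref{sec:known} we suppose that a probability distribution over ridge systems is known. Buying a few of these systems ensures that a path which is still uncovered is rarely crossed from above. At any crossing one of the two paths is at least as high as the other, so crossings between uncovered paths are rare altogether. This yields a cheap balanced cut, by the flow argument of Biswal, Lee and Rao~\cite{BLR} and Matou\v{s}ek~\cite{Mat}.

In Section~\ref{sec:unknown} we remove the need to know the distribution. An online learner proposes distributions and we answer each one with a cut. The resulting list of cuts is cheap on average for \emph{every} inexpensive ridge system, and hence for the pieces of the unknown optimum. The learner works on a tree of logarithmic depth in the style of~\cite{Zel,GLL}, with the rounding of Garg, Konjevod and Ravi~\cite{GKR}. Online learning has also been used to find separators of a known graph quickly~\cite{LS}; here it deals with a solution that we cannot see.

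\section{Supported Functions and Their Energy}\label{sec:energy}

We first make the constraint (U) local. Consider functions $s:V\to\{0,\dots,L\}$, whose values we call \emph{levels}, and put $N=nL$. Given $r:V\to\{0,\dots,L\}$, we say that $s$ is \emph{$r$-supported} (or just \emph{supported}) if for every vertex $v$,
\[
s(v)\le r(v)\qquad\text{or}\qquad s(u)>s(v)\ \text{ for some neighbor $u$ of $v$.}
\]
Each vertex has a nondecreasing \emph{cost} $c_v$ with $c_v(0)=0$ and a nonincreasing \emph{penalty} $\pi_v$. Both map levels to $\mathbb{Q}_{\ge0}\cup\{\infty\}$. Write $c(s)=\sum_v c_v(s(v))$ and $\pi(s)=\sum_v\pi_v(s(v))$. The \emph{energy} of $s$ is $E(s)=c(s)+\pi(s)$. We write $s\vee s'$ for the pointwise maximum. If $s$ and $s'$ are supported then so is $s\vee s'$, and $c(s\vee s')\le c(s)+c(s')$.

\begin{lemma}\label{lem:reduce}
Discrete UR reduces, with the objective preserved, to minimizing the energy of a supported function with $L=n|\Lambda|$.
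\end{lemma}
\begin{proof}
Let $\Lambda=\{\lambda_1<\lambda_2<\cdots\}$, let level $i\ge1$ stand for the value $\lambda_{\lceil i/n\rceil}$, and regard $e_v$ as a function of the level. Let $m_v$ minimize $e_v$; we may assume that the minimum is finite. Put $c_v(i)=e_v(\max\{i,m_v\})-e_v(m_v)$ and $\pi_v(i)=e_v(\min\{i,m_v\})$ for $i\ge1$, and $\pi_v(0)=\infty$. Let $r=L$ on $R$ and $r=0$ elsewhere.

A supported function of finite energy is positive. Moving to higher neighbors therefore leads from any vertex to $R$, so the function stands for an $R$-unimodal one. Conversely, an $R$-unimodal function has a spanning forest rooted at $R$ in which no child is higher than its parent. Give a vertex of value $\lambda_j$ and depth $d$ the level $nj-d$. The result is supported and stands for the given function.
\end{proof}

A \emph{point} is a pair $a=(v,i)$ with $i\ge1$ and finite cost $c(a)=c_v(i)$. We say that it lies \emph{over} $v$. It is an \emph{entry point} if $i\le r(v)$, and a function $s$ \emph{covers} it if $s(v)\ge i$. We form an acyclic digraph on the points, with an arc from $(u,i)$ to $(v,j)$ whenever $uv\in A$ and $j<i$. We add an origin $o$ of cost zero with an arc to every entry point.

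For a collection $S$ of points, $c(S)$ is their total cost, and $\env S$ is the smallest function that covers all of them. The following is immediate from the definitions.

\begin{lemma}\label{lem:env}
Let $z$ be supported. Suppose that every point of $S$ is an entry point, or has an in-neighbor that belongs to $S$ or is covered by $z$. Then $z\vee\env S$ is supported and costs at most $c(z)+c(S)$.
\end{lemma}

A \emph{ridge forest} is a forest in the digraph of points, directed away from its roots, whose roots are entry points and whose points lie over distinct vertices. We regard $o$ as the parent of the roots. If $s$ is supported and has finite cost, then the points $(v,s(v))$ with $s(v)>0$ carry a ridge forest of cost $c(s)$, which we call a ridge forest \emph{of $s$}.

For each pair $a,b$ such that $b\ne a$ is reachable from $a$, fix a cheapest directed path from $a$ to $b$, where the cost of $a$ is not counted. If $(a,b)$ is an arc, choose that arc. Let $\sigma(a,b)$ be the sequence of points on this path after $a$, and let $\dist(a,b)$ be its cost.

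\begin{lemma}\label{lem:base}
If $\pi_v\equiv0$ for all $v$ outside a set $U$, then a supported function of minimum energy can be found in $N^{O(|U|+1)}$ time.
\end{lemma}
\begin{proof}
In a ridge forest of an optimal function, keep only the points over $U$ and their ancestors. Call a remaining point a key point if it lies over $U$ or has at least two remaining children. There are at most $2|U|$ key points. For each key point $b$, let $a$ be its nearest proper ancestor that is a key point or $o$, and replace the path from $a$ to $b$ by $\sigma(a,b)$. By Lemma~\ref{lem:env}, the envelope of these paths is supported. Neither the cost nor the penalty has increased. It therefore suffices to try all choices of the key points and their predecessors.
\end{proof}

\section{Cutting a Known Family of Ridges}\label{sec:known}

Fix $U\subseteq V$ with $|U|\ge2h^4$. A set $X\subseteq V$ is \emph{balanced} if $|U|/4\le|X\cap U|\le3|U|/4$. It \emph{splits} a set of vertices if that set meets both $X$ and $V\setminus X$. An arc \emph{crosses} $X$ if exactly one of its ends lies over $X$. A \emph{plan} is a pair $(X,z)$ consisting of a balanced set and a supported function. The function $z$ represents ridges that we buy in advance.

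An \emph{unfolding} is a finite rooted tree $\Omega$ whose root is labeled $o$ and whose other nodes are labeled by points, so that the labels of a parent and its child always form an arc. Labels may repeat. A node inherits the vertex, level and cost of its label. Put $M=|\Omega|$. A \emph{subtree} of $\Omega$ will always mean a set of nodes that contains the root and is closed under taking parents. By Lemma~\ref{lem:env}, the envelope of a subtree is supported.

Given a plan $(X,z)$, call a non-root node \emph{exposed} if $z$ does not cover it. For a node $a$, let $C(a)$ be the set of proper descendants $b$ of $a$ such that
\begin{itemize}
\item every node on the path from $a$ to $b$, including both ends, is exposed, and
\item the arc from the parent of $b$ to $b$ crosses $X$.
\end{itemize}
The \emph{loss} of a subtree $T$ is
\[
\loss_{X,z}(T)=\sum_{a\,:\;T\cap C(a)\ne\emptyset}c(a)\;\le\;c(T).
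\]
This is what it costs to rebuild the parts of $T$ that connect its crossing arcs to $z$ or to the origin.

We need a standard consequence of flow--cut duality. Let $\mathcal F$ be an indexed family of subsets of $V$ with positive weights $w$. A \emph{route} from $u$ to $v$ is a sequence $u=u_0,f_1,u_1,\dots,f_m,u_m=v$, where the $f_i$ are distinct members of $\mathcal F$ and $u_{i-1},u_i\in f_i$. A \emph{flow} on $W\subseteq V$ is a random route whose two ends are independent and uniform in $W$. Its \emph{congestion} is the maximum over $f\in\mathcal F$ of $\Pr[\text{the route uses }f]/w(f)$.

\begin{lemma}\label{lem:flowcut}
Let $\beta>0$. Suppose that for every $W\subseteq U$ with $|W|>|U|/2$, every flow on $W$ has congestion at least $1/\beta$. Then one can find in polynomial time a balanced set $X$ such that the members of $\mathcal F$ split by $X$ have total weight at most $64\beta\ln(n+1)$.
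\end{lemma}

The proof is in the Appendix. Now let $\mu$ assign positive weights, of sum at most $1$, to a list of subtrees of $\Omega$. Assume that each of these subtrees costs at most $B$, and let $q\ge1$ be an integer.

\paragraph{Choosing $z$.}
Say that a subtree $T$ \emph{blocks} a downward path $Q$ of non-root nodes of $\Omega$ if $\env T$ covers at least one node of $Q$.

\begin{lemma}\label{lem:net}
One can find in polynomial time a supported function $z$ with $c(z)=O(q^2B\log M)$ that has the following property. If all nodes of a downward path $Q$ are exposed, then the subtrees that block $Q$ have total $\mu$-weight at most $1/q^2$.
\end{lemma}
\begin{proof}
This is the greedy construction of an $\eps$-net. There are at most $M^2$ downward paths. Consider those that are blocked by weight more than $1/q^2$. For any set of such paths, some subtree in the list blocks more than a $1/q^2$ fraction of them. Hence $\lceil2q^2\ln M\rceil$ greedily chosen subtrees block them all. Let $z$ be the maximum of their envelopes.
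\end{proof}

\paragraph{Choosing $X$.}
A \emph{fragment} of a subtree $T$ in the list is a connected component $f$ of the exposed nodes of $T$. Give it the weight $w(f)=\mu(T)c(f)$. Let $\mathcal F$ consist of the vertex sets underlying the fragments of positive weight, with one member for each fragment of each $T$. The total weight is at most $B$. If $T\cap C(a)\neq\emptyset$, then $a$ belongs to a fragment of $T$ that is split by $X$. Consequently
\begin{equation}\label{eq:frag}
\sum_T\mu(T)\loss_{X,z}(T)\;\le\sum_{f\text{ split by }X}w(f).
\end{equation}

\begin{lemma}\label{lem:cong}
If $|W|\ge h^4$, every flow on $W$ has congestion at least $q/(2h^2B)$.
\end{lemma}
\begin{proof}
Let $\Pi$ be a flow of congestion $\kappa$. For each step $u_{i-1},f_i,u_i$ of a route, fix a path in the fragment $f_i$ from a node over $u_{i-1}$ to a node over $u_i$. Together these paths form the \emph{trace} of the route. If the two ends of the route are distinct, the vertices under the trace form a connected subset of $G$ that contains both ends. Two routes \emph{meet} if their traces have nodes over a common vertex.

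Let $\Pi'$ be an independent copy of $\Pi$. Say that $\Pi'$ \emph{passes over} $\Pi$ if their traces contain nodes $a'$ and $a$, respectively, that lie over the same vertex, with the level of $a'$ at least that of $a$. Condition on $\Pi$, and consider its path $Q$ inside one fragment. This path is the union of two downward paths of exposed nodes. By Lemma~\ref{lem:net}, the subtrees that block either of them have $\mu$-weight at most $2/q^2$, so their fragments have total weight at most $2B/q^2$. In order to pass over a node of $Q$, the route $\Pi'$ must use one of these fragments. This has probability at most $2\kappa B/q^2$.

The expected number of fragments used by $\Pi$ is at most $\kappa\sum_fw(f)\le\kappa B$. Thus $\Pi'$ passes over $\Pi$ with probability at most $2\kappa^2B^2/q^2$. When two routes meet, one of them passes over the other, and therefore
\begin{equation}\label{eq:meet}
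\Pr[\Pi\text{ and }\Pi'\text{ meet}]\le4\kappa^2B^2/q^2 .
\end{equation}

Now choose vertices $x_i$ for $1\le i\le h$ and $y_{ij}=y_{ji}$ for $i\neq j$, independently and uniformly from $W$. There are at most $h^2$ of them, so they are distinct with probability at least $1-h^4/(2|W|)\ge1/2$. For each ordered pair $i\ne j$, independently draw a route $\Pi_{ij}$ from the flow, conditioned on having ends $x_i$ and $y_{ij}$. Call $\Pi_{ij}$ and $\Pi_{i'j'}$ \emph{unrelated} if $i\ne i'$ and $\{i,j\}\ne\{i',j'\}$. Unrelated routes are independent copies of $\Pi$, and there are at most $h^4/2$ such pairs.

Suppose that the chosen vertices are distinct and that no two unrelated routes meet. Let $P_{ij}$ be a path in $G$ from $x_i$ to $y_{ij}$ under the trace of $\Pi_{ij}$. For $i<j$, the vertex $x_j$ is not on $P_{ij}$, because it lies on $P_{jl}$ for a third index $l$. So we can shorten $P_{ji}$ to end just before its first vertex on $P_{ij}$. After this is done for all $i<j$, the $h$ sets $\bigcup_{j}P_{ij}$ are connected, disjoint and pairwise adjacent. This is a $K_h$ minor, a contradiction.

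Hence, with probability at least $1/2$, two unrelated routes meet. By~\eqref{eq:meet}, $(h^4/2)\cdot4\kappa^2B^2/q^2\ge1/2$, which is the claim.
\end{proof}

We apply Lemma~\ref{lem:flowcut} with $\beta=2h^2B/q$ and use~\eqref{eq:frag}. This proves the following.

\begin{theorem}\label{thm:known}
Let $\mu$ be a weighting, of total weight at most $1$, of subtrees of $\Omega$ that each cost at most $B$. For any integer $q\ge1$ one can find in polynomial time a plan $(X,z)$ with
\[
c(z)=O(q^2B\log M)\qquad\text{and}\qquad\sum_T\mu(T)\loss_{X,z}(T)\le\frac{128\,h^2B\ln(n+1)}{q}.
\]
\end{theorem}

\section{Cutting an Unknown Ridge Forest}\label{sec:unknown}

We keep the set $U$, and fix $\Delta>0$ and $0<\delta<1$. The \emph{repair cost} $\rep_{X,z}(F)$ of a ridge forest $F$ is the minimum of $c(y)-c(z)$ over all supported functions $y\ge z$ that cover at least one end of every arc of $F$ crossing $X$. Our aim is a list of plans under which every ridge forest of cost at most $\Delta$ has average repair cost at most $\delta\Delta$.

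\paragraph{One unfolding for all forests.}
Let $\ell=\lfloor\log_2n\rfloor+3$. An \emph{itinerary} is a sequence $(o=a_0,a_1,\dots,a_m)$ with $m\le\ell-1$ and $\dist(a_{i-1},a_i)\le\Delta$ for all $i$. We build an unfolding $\Omega$ with one \emph{segment} per itinerary. The segment of $(o)$ is the root. The segment of $(a_0,\dots,a_m)$ is a path of new nodes labeled by $\sigma(a_{m-1},a_m)$, which hangs from the last node of the segment of $(a_0,\dots,a_{m-1})$. Thus $M=N^{O(\ell)}$, each node costs at most $\Delta$, and each downward path meets at most $\ell$ segments.

\begin{lemma}\label{lem:embed}
For every ridge forest $F$ of cost at most $\Delta$ there is a subtree $T_F$ of $\Omega$ that is a union of segments, costs at most $\ell\Delta$, and satisfies $\rep_{X,z}(F)\le\loss_{X,z}(T_F)$ for every plan.
\end{lemma}
\begin{proof}
Let $S$ be a connected part of $F$ with $m\ge1$ points, and let $a$ be the parent of its top point. We claim that each $b\in S$ can be given a \emph{guide} $g(b)\in S\cup\{a\}$, a proper ancestor of $b$, so that following guides leads to $a$ within $\lfloor\log_2m\rfloor+1$ steps, and
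\[
\sum_{b\in S}\dist(g(b),b)\le(\lfloor\log_2m\rfloor+1)\,c(S).
\]
Indeed, take a centroid $b$ of $S$ and set $g(b)=a$, at distance at most $c(S)$. Each component of $S-b$ has at most $m/2$ points, and the parent of its top point is $a$ or $b$. The claim follows by induction.

Apply the claim to every tree of $F$. The reversed chain of guides of a point $a$ is an itinerary $I(a)$ with at most $\ell-2$ steps. Let $T_F$ consist of the root and the segments of two kinds of itineraries: $I(a)$ for each point $a$ of $F$, and $I(a)$ followed by $b$ for each arc $(a,b)$ of $F$. The first kind costs at most $(\ell-2)\Delta$ in total, and the second at most $\Delta$. Every arc of $F$ occurs in $T_F$ as the labels of a parent and its child.

Given a plan, let $S=\{a:T_F\cap C(a)\ne\emptyset\}$ and $y=z\vee\env S$. The parent of a node of $S$ is the root, or is covered by $z$, or is exposed and so belongs to $S$. By Lemma~\ref{lem:env}, $y$ is supported and $c(y)-c(z)\le\loss_{X,z}(T_F)$. Finally, if an arc of $F$ crosses $X$ and $z$ covers neither end, then its tail labels a node of $S$, so $y$ covers the tail.
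\end{proof}

\paragraph{Fractional subtrees.}
Write $b\succeq a$ if $b$ equals $a$ or is a descendant of $a$, and write $a\wedge b$ for the lowest common ancestor. Let $P$ be the polytope of vectors $x\in[0,1]^\Omega$ that equal $1$ at the root, are constant on each segment, do not increase from parent to child, and satisfy
\begin{equation}\label{eq:budget}
\sum_{b\succeq a}c(b)\,x_b\le\ell\Delta\,x_a\qquad\text{for all }a\in\Omega.
\end{equation}
It contains the indicator vector $\one_{T_F}$ for every $F$ as in Lemma~\ref{lem:embed}.

For $C\subseteq\Omega$, let $\cut_x(C)$ be the minimum of $\sum_{a\in S}x_a$ over all node sets $S$ that meet every path from the root to $C$. A minimizing set can be found by dynamic programming. The next lemma is the rounding of~\cite{GKR}, derandomized as in~\cite{KM}.

\begin{lemma}\label{lem:round}
Given $x\in P$, one can compute in polynomial time a distribution $\mu$ on at most $M^2$ subtrees such that, for $T$ drawn from $\mu$,
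\begin{itemize}
\item[(a)] $\Ex[c(T)^2]\le\ell^3\Delta^2$;
\item[(b)] $\Pr[T\cap C\ne\emptyset]\ge\cut_x(C)/\ell$ for every $C\subseteq\Omega$.
\end{itemize}
\end{lemma}
\begin{proof}
Discard the nodes with $x_a=0$. We process the other nodes from the top down, and maintain
\begin{equation}\label{eq:pairs}
\Pr[a\in T\text{ and }b\in T]=x_ax_b/x_{a\wedge b}
\end{equation}
for all processed $a,b$, including $a=b$. To process a node $b$ with parent $a$, add $b$ to each subtree containing $a$ with probability $x_b/x_a$, using a fresh coin. This preserves~\eqref{eq:pairs} and at most doubles the support. The equations~\eqref{eq:pairs} are linear in the probabilities of the subtrees, with coefficients $0$ and $1$, and there are at most $M^2$ of them. Passing to a basic feasible solution brings the support back to at most $M^2$ and keeps the bit lengths polynomial.

Let $g\ge0$ be any vector with $\sum_{b\succeq a}g_b\le x_a$ for all $a$, and put $|g|=\sum_bg_b$ and $Y=\sum_{b\in T}g_b/x_b$. Then $\Ex Y=|g|$, and
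\[
\Ex Y^2=\sum_bg_b\sum_{b'}\frac{g_{b'}}{x_{b\wedge b'}}\le\ell\,|g|.
\]
To see the inequality, fix $b$ and group the nodes $b'$ by the segment that contains $b\wedge b'$. There are at most $\ell$ groups. If $a$ is the top node of such a segment, then every $b'$ in its group satisfies $b'\succeq a$ and $x_{b\wedge b'}=x_a$. So each group contributes at most $1$.

For (a), take $g_b=c(b)x_b/(\ell\Delta)$, which is allowed by~\eqref{eq:budget}. Then $|g|\le1$ and $Y=c(T)/(\ell\Delta)$. For (b), take a maximum flow from the root to $C$ with node capacities $x$, and let $g_b$ be the amount that ends at $b$. Then $|g|=\cut_x(C)$. If this is positive, $\Pr[Y>0]\ge(\Ex Y)^2/\Ex Y^2\ge|g|/\ell$.
\end{proof}

For a plan $(X,z)$ define
\[
\Phi_{X,z}(x)=\sum_{a\in\Omega}c(a)\cut_x(C(a)).
\]
For a subtree $T$, the value $\cut_{\one_T}(C)$ is $1$ if $T$ meets $C$ and $0$ otherwise. Hence $\Phi_{X,z}(\one_T)=\loss_{X,z}(T)$.

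\begin{lemma}\label{lem:respond}
There is a number $\Gamma=O(h^4\delta^{-5}\log^{18}N)$, depending only on $h$, $\delta$ and $N$, for which the following holds. Given $x\in P$, one can compute in time polynomial in $M$ and $1/\delta$ a plan with $c(z)\le\Gamma\Delta$ and $\Phi_{X,z}(x)\le\delta\Delta/2$.
\end{lemma}
\begin{proof}
Put $\tau=\lceil4\ell^3/\delta\rceil$, $B=\tau\ell\Delta$ and $q=\lceil512h^2\tau\ell^3/\delta\rceil$. Compute $\mu$ by Lemma~\ref{lem:round}, and apply Theorem~\ref{thm:known} to its restriction to the subtrees of cost at most $B$. By part (a), the other subtrees contribute at most $\Ex[c(T)^2]/B\le\ell^2\Delta/\tau$ to the expected loss. By part (b), and since $\ln(n+1)\le\ell$,
\[
\Phi_{X,z}(x)\le\ell\,\Ex[\loss_{X,z}(T)]\le\frac{\ell^3\Delta}{\tau}+\frac{128h^2\tau\ell^3\Delta}{q}\le\frac{\delta\Delta}{2}.
\]
Moreover $c(z)=O(q^2\tau\ell\Delta\log M)$, and $\log M=O(\ell\log N)$.
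\end{proof}

\paragraph{Building the list.}
We choose the vectors $x$ by following the regularized leader~\cite{SS}. Put $\eta=\delta/(2M^3\Delta)$, $J=\lceil4M^4/\delta^2\rceil$ and $\bar g_0=0$. For $j=1,\dots,J$, do the following.
\begin{enumerate}
\item Let $x^j$ maximize $\langle\bar g_{j-1},x\rangle-\|x\|^2/(2\eta)$ over $P$, and let $\Psi_{j-1}$ be the maximum value. This is a convex quadratic program, so it can be solved exactly in polynomial time~\cite{KTK}.
\item Apply Lemma~\ref{lem:respond} to $x^j$. Call the plan $(X_j,z_j)$, and abbreviate $\Phi_j=\Phi_{X_j,z_j}$.
\item For each node $a$, find a set $S_a$ attaining $\cut_{x^j}(C(a))$ for this plan. Put $g_j=\sum_ac(a)\one_{S_a}$ and $\bar g_j=\bar g_{j-1}+g_j$.
\end{enumerate}
The entries of $\bar g_j$ are integer combinations of point costs with coefficients at most $JM$, so bit lengths do not accumulate. By construction,
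\[
\Phi_j(x)\le\langle g_j,x\rangle\ \text{ for all }x\in P,\qquad
\langle g_j,x^j\rangle=\Phi_j(x^j)\le\delta\Delta/2,\qquad
\|g_j\|^2\le M^3\Delta^2 .
\]
Define $\Psi_J$ as in step~1. By strong concavity, the objective of step~1 is at most $\Psi_{j-1}-\|x-x^j\|^2/(2\eta)$ at every $x\in P$. Adding $\langle g_j,x\rangle$ and maximizing over $x$ gives
\[
\Psi_j\le\Psi_{j-1}+\langle g_j,x^j\rangle+\frac{\eta}{2}\|g_j\|^2\le\Psi_{j-1}+\frac{3}{4}\delta\Delta .
\]
Since $\Psi_0\le0$, every $x\in P$ satisfies
\[
\sum_{j=1}^J\Phi_j(x)\le\langle\bar g_J,x\rangle\le\Psi_J+\frac{M}{2\eta}\le\frac34J\delta\Delta+\frac{M^4\Delta}{\delta}\le J\delta\Delta .
\]
Taking $x=\one_{T_F}$ and using Lemma~\ref{lem:embed}, we obtain the tool that drives the algorithm.

\begin{theorem}\label{thm:list}
Given $c$, $r$, $\Delta$, $\delta$ and a set $U$ with $|U|\ge2h^4$, one can compute in $N^{O(\log n)}\delta^{-O(1)}$ time plans $(X_1,z_1),\dots,(X_J,z_J)$ with $c(z_j)\le\Gamma\Delta$, such that every ridge forest $F$ of cost at most $\Delta$ satisfies
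\[
\frac1J\sum_{j=1}^J\rep_{X_j,z_j}(F)\le\delta\Delta .
\]
\end{theorem}

\section{UR on Minor-Free Graphs}\label{sec:ur}

Let $0<\eps\le1$, and put
\[
D=\lceil\log_{8/7}n\rceil,\qquad\delta=\frac{\eps}{32D},\qquad k=\max\{\lceil\Gamma/\delta\rceil,\,h^4\}.
\]
A subproblem is a triple $(r,\pi,U)$ with $\pi_v\equiv0$ outside $U$. The graph and the costs never change, and initially $U=V$. The procedure $\textsc{Solve}(r,\pi,U)$ returns an $r$-supported function. If $|U|\le16k$, it uses Lemma~\ref{lem:base}. Otherwise it returns the candidate of least energy among the following.

One candidate is the envelope $s^0$ of all points that are reachable from $o$ at cost zero. The other candidates are generated by trying all the choices below.
\begin{enumerate}
\item Choose $\Delta=2^ic(a)/k$, where $a$ is a point of positive cost and $0\le i\le\lceil\log_2n\rceil$.
\item Choose a set $K$ of at most $2k$ points over distinct vertices, and let $V_K$ be the set of these vertices. Starting from $r$ and $\pi$, define $r'$ and $\pi'$ as follows. For each $(u,i)\in K$, raise $r'(v)$ to at least $i-1$ at every neighbor $v$ of $u$, and set $\pi'_u(i')=\infty$ for $i'<i$.
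\item Compute the list of Theorem~\ref{thm:list} for $c,r',\Delta,\delta,U$, and choose a set $X$ from it.
\item Choose a partition $V=V_1\cup V_2$ that agrees with $(X,V\setminus X)$ outside $V_K$.
\item For $i=1,2$, let $\pi^i$ equal $\pi'$ on $V_i$ and zero elsewhere. Put $U_i=(U\cup V_K)\cap V_i$, and compute $s_i=\textsc{Solve}(r',\pi^i,U_i)$. If $s_1\vee s_2$ covers $K$, make it a candidate.
\end{enumerate}
In words, both subproblems may attach ridges to the points of $K$ for free, and each point of $K$ must be built by one of them.

Every candidate is $r$-supported. For $s^0$ this is Lemma~\ref{lem:env}. The function $s=s_1\vee s_2$ is $r'$-supported. If $r(v)<s(v)\le r'(v)$, then $s(v)<i$ for some $(u,i)\in K$ with $u$ adjacent to $v$. Since $s$ covers $K$, the neighbor $u$ is higher than $v$.

Write $E_i=c+\pi^i$. Because costs are subadditive and penalties are nonincreasing,
\begin{equation}\label{eq:combine}
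E(s_1\vee s_2)\le c(s_1\vee s_2)+\pi'(s_1\vee s_2)\le E_1(s_1)+E_2(s_2).
\end{equation}
In particular, $s_1\vee s_2$ covers $K$ whenever the right side is finite.

\begin{lemma}\label{lem:split}
Suppose that $|U|>16k$, and let $s^*$ be an $r$-supported function with $E(s^*)<\infty$ and $c(s^*)>0$. For some choice in steps 1--4 there are $r'$-supported functions $s_1^*,s_2^*$ with
\[
E_1(s_1^*)+E_2(s_2^*)\le(1+16\delta)E(s^*).
\]
\end{lemma}
\begin{proof}
Let $F$ be a ridge forest of $s^*$. Its most expensive point has cost between $c(s^*)/n$ and $c(s^*)$. So step~1 offers a value $\Delta$ with $c(s^*)\le k\Delta\le2c(s^*)$.

Process $F$ from the leaves up. Whenever the remaining subtree at a point costs more than $\Delta/2$, put that point in $K$ and detach the subtree. The detached subtrees are disjoint, so $|K|\le2k$. Each component of $F-K$ costs at most $\Delta/2$, and its top point is an entry point for $r'$. Pack these components greedily into ridge forests $F_1,\dots,F_m$ for $r'$, each of cost at most $\Delta$. All but one of them cost more than $\Delta/2$, so $m\le3k$.

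By Theorem~\ref{thm:list} and averaging, some plan $(X,z)$ in the list has $\sum_i\rep_{X,z}(F_i)\le3k\delta\Delta$. Let $y$ be the maximum of $z$ and the functions that attain these repair costs. Then $y$ is $r'$-supported, and it covers an end of every arc of $F-K$ that crosses $X$. Comparing vertex by vertex,
\[
c(y)\le c(z)+\sum_i\rep_{X,z}(F_i)\le\Gamma\Delta+3k\delta\Delta\le4k\delta\Delta\le8\delta\,c(s^*).
\]

In step~4, go through $K$ from the top down, and put the vertex of each point that is not a root of $F$ on the same side as the vertex of its parent. Define $s_i^*=s^*\vee y$ on $V_i$, and $s_i^*=y$ elsewhere.

We check that $s_i^*$ is $r'$-supported at each vertex $v$. If $s_i^*(v)=y(v)$, this holds because $y$ is supported and $s_i^*\ge y$. Otherwise $v\in V_i$ and $s_i^*(v)=s^*(v)>y(v)$. Let $b=(v,s^*(v))$. If $b$ is a root of $F$ or its parent is in $K$, then $s^*(v)\le r'(v)$ and we are done. So let its parent be $a=(u,s^*(u))\notin K$. If $u\in V_i$, then $s_i^*(u)\ge s^*(u)>s_i^*(v)$. If $u\notin V_i$, then $b\notin K$ by our choice of sides, so $(a,b)$ is an arc of $F-K$ that crosses $X$. Since $y$ does not cover $b$, it covers $a$, and again $s_i^*(u)>s_i^*(v)$.

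Finally, $c(s_1^*)+c(s_2^*)\le c(s^*)+2c(y)$, and $\pi^1(s_1^*)+\pi^2(s_2^*)\le\pi'(s^*)=\pi(s^*)$.
\end{proof}

If an optimal function has cost zero, then it is at most $s^0$, and so $s^0$ is optimal too. Otherwise Lemma~\ref{lem:split} and~\eqref{eq:combine} show that one level of the recursion loses a factor of at most $1+16\delta$. Since
\[
|U_i|\le\tfrac34|U|+2k\le\tfrac78|U|,
\]
the depth of the recursion is at most $D$. The total factor is at most $(1+16\delta)^D\le e^{\eps/2}\le1+\eps$.

Each call spends $N^{O(k)}$ time and makes $N^{O(k)}$ recursive calls. The total time is therefore $N^{O(kD)}$, where $k=O(h^4\eps^{-6}\log^{24}N)$. With Lemma~\ref{lem:reduce}, this gives the following.

\begin{theorem}\label{thm:discrete}
Discrete UR on a $K_h$-minor-free graph can be approximated within a factor $1+\eps$ in deterministic time $\exp\bigl(O(h^4\eps^{-6}\log^{26}(n|\Lambda|))\bigr)$.
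\end{theorem}

\begin{corollary}
For every fixed $h$, the priority Steiner tree problem on $K_h$-minor-free graphs has a quasi-polynomial approximation scheme. The number of priorities is unrestricted, and the cost of each vertex or edge may be any nondecreasing function of its priority that vanishes at priority $0$.
\end{corollary}
\begin{proof}
Subdivide the edges so that all costs lie on vertices. Let $R$ consist of the source, and let $\Lambda$ consist of $0$ and the priorities. Let $e_v$ be infinite below the priority required at $v$, and equal to the cost of $v$ from there on. In an optimal tree we may assume that priorities do not increase away from the source, so the two problems have the same optimum.
\end{proof}

\paragraph{Real heights.}
It remains to reduce UR to a small set $\Lambda$. Let $s^*$ be an optimal $R$-unimodal function, and take a spanning forest rooted at $R$ in which no child is higher than its parent under $s^*$. Let $d\ge0$ be the maximum of $t(v)-t(u)$ over all pairs in which $u$ equals $v$ or is an ancestor of $v$. Then
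\[
d/2\le\|s^*-t\|_p\le nd .
\]
The lower bound holds because $s^*(u)\ge s^*(v)$ for such pairs. For the upper bound, give each vertex the largest value of $t$ in its subtree. This function is $R$-unimodal and moves no vertex by more than $d$.

There are at most $n^2$ possible values of $d$, and we try them all, with
\[
\Lambda=\Bigl\{\,t(v)-j\,\frac{\eps d}{2n}\;:\;v\in V,\ 0\le j\le\lceil2n^2/\eps\rceil\Bigr\}
\qquad\text{and}\qquad e_v(\lambda)=|\lambda-t(v)|^p .
\]
For the right $d$, round each $s^*(v)$ down to $\Lambda$. This is possible because $s^*(v)\ge t(v)-nd$. The rounding is a monotone map, so it preserves (U). It does not increase the error at $v$ if $s^*(v)\ge t(v)$, and otherwise it increases the error by at most $\eps d/(2n)$. Hence the norm grows by at most $\eps d/2\le\eps\|s^*-t\|_p$.

For carving, let $\Lambda$ be the set of values of $t$ and make $e_v$ infinite below $t(v)$. Rounding down then preserves $s\ge t$ and loses nothing. If the peak is not prescribed, try all $n$ one-element sets $R$. After rescaling $\eps$, Theorem~\ref{thm:discrete} yields our main result.

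\begin{theorem}\label{thm:main}
Let $G$ be a connected $K_h$-minor-free graph with $n$ vertices, let $t:V\to\mathbb{Q}$, and let $p\ge1$ be a fixed integer. For any $0<\eps\le1$, one can compute in deterministic time $2^{(h\eps^{-1}\log n)^{O(1)}}$ a unimodal function $s$ such that
\[
\|s-t\|_p\le(1+\eps)\min_{s'\text{ unimodal}}\|s'-t\|_p .
\]
The same holds for $R$-unimodal functions with any prescribed $R$, and also under the additional constraint $s\ge t$.
\end{theorem}

\section{Hardness of UR and LUR}\label{sec:hard}

We reduce from Steiner trees, whose connection with carving is already present in~\cite{SvO}. Let $H$ be a connected graph with $m$ vertices, at least two of which are marked as terminals. Let $\nu$ be the least number of non-terminals that, together with all terminals, induce a connected subgraph. Attach $m(2pm)^p$ leaves to each terminal. Set $t=1$ on the terminals and the new leaves, and $t=0$ elsewhere.

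\begin{lemma}\label{lem:hard}
The minimum of $\|s-t\|_p^p$ over unimodal functions $s$ lies in $[\nu-\frac12,\nu]$.
\end{lemma}
\begin{proof}
Raising an optimal set of $\nu$ non-terminals to $1$ gives the upper bound. Now let $s$ be unimodal with $\|s-t\|_p^p\le\nu\le m$. By averaging, each terminal has a leaf where $s\ge\theta=1-1/(2pm)$. The set $\{v:s(v)\ge\theta\}$ is connected, so it contains all terminals and at least $\nu$ non-terminals of $H$. These contribute at least $\nu\theta^p\ge\nu(1-1/(2m))\ge\nu-\frac12$.
\end{proof}

Connected vertex cover is NP-hard in planar graphs~\cite{GJ}. If we subdivide each edge of a connected planar graph with at least two edges by a terminal, then $\nu$ is the size of a smallest connected vertex cover. So UR is NP-hard on planar graphs.

We can also make the graph a triangulation. Inside each face, with boundary walk $v_1,\dots,v_l$, add a cycle $u_1,\dots,u_l$. Join $u_i$ to $v_i$ and $v_{i+1}$, with indices taken cyclically, and add one more vertex adjacent to all the $u_i$. Set $t=-m$ on the new vertices. They can keep this value in the upper bound of Lemma~\ref{lem:hard}. In the lower bound they cannot reach $\theta$, since that would cost more than $m$. The lemma therefore remains true.

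For LUR with $\gamma>0$, scale $t$ so that its range has length at most $\gamma$. Truncating a unimodal function to this range keeps it unimodal, makes it $\gamma$-Lipschitz, and does not increase its error. Thus LUR and UR have the same optimum on these instances.

Finally, consider an instance of set cover. Let $H$ be its incidence graph, with the elements as terminals and with one more terminal adjacent to all the sets. Then $\nu$ is the size of a smallest cover. It is NP-hard to approximate this size within some constant times the logarithm of the instance size~\cite{DS}. We have shown the following.

\begin{theorem}
Fix an integer $p\ge1$ and a rational $\gamma>0$. Computing the optimal error of UR, or of $\gamma$-Lipschitz UR, is NP-hard on planar triangulations. On general graphs, it is NP-hard to approximate the optimal value of $\|s-t\|_p^p$ within $c_p\log n$, for some constant $c_p>0$.
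\end{theorem}

\section{Conclusion}

Unwanted peaks or pits can be removed from a terrain with nearly minimum squared error in quasi-polynomial time, although the exact problem is NP-hard. In particular, UR on planar graphs is not APX-hard unless NP has quasi-polynomial algorithms. The exponent in Theorem~\ref{thm:discrete} is far too large for practice. Three questions remain.
\begin{itemize}
\item Is there a polynomial-time approximation scheme, or at least a polynomial-time constant factor, on planar graphs?
\item Does LUR admit an approximation scheme for finite $\gamma$? There, raising a vertex lifts a cone around it, and many ridges can share the cost of one cone. Our analysis needs the cost of a solution to be the sum of the costs of its ridges.
\item Can peaks and pits be prescribed at the same time? The feasible functions are then no longer closed under pointwise maximum, a property that we use throughout.
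\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{AW} A.~Adamaszek and A.~Wiese. Approximation schemes for maximum weight independent set of rectangles. In \emph{Proc. 54th FOCS}, 2013.

\bibitem{APS} P.~K. Agarwal, J.~M. Phillips, and B.~Sadri. Lipschitz unimodal and isotonic regression on paths and trees. arXiv:0912.5182, 2009.

\bibitem{BLW} U.~Bauer, C.~Lange, and M.~Wardetzky. Optimal topological simplification of discrete functions on surfaces. \emph{Discrete Comput. Geom.}, 47:347--377, 2012.

\bibitem{BLR} P.~Biswal, J.~R. Lee, and S.~Rao. Eigenvalue bounds, spectral partitioning, and metrical deformations via flows. \emph{J. ACM}, 57(3), 2010.

\bibitem{BKM} G.~Borradaile, P.~Klein, and C.~Mathieu. An $O(n\log n)$ approximation scheme for Steiner tree in planar graphs. \emph{ACM Trans. Algorithms}, 5(3), 2009.

\bibitem{CNS} M.~Charikar, J.~Naor, and B.~Schieber. Resource optimization in QoS multicast routing of real-time multimedia. \emph{IEEE/ACM Trans. Networking}, 12(2), 2004.

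\bibitem{Chen} L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. \emph{J. ACM}, 72(3), 2025.

\bibitem{CA} V.~Cohen-Addad. Bypassing the surface embedding: approximation schemes for network design in minor-free metrics. In \emph{Proc. 54th STOC}, 2022.

\bibitem{SKS} F.~Darabi Sahneh, S.~Kobourov, and R.~Spence. Approximation algorithms for priority Steiner tree problems. arXiv:2108.13544, 2021.

\bibitem{DHK} E.~D. Demaine, M.~Hajiaghayi, and P.~N. Klein. Node-weighted Steiner tree and group Steiner tree in planar graphs. \emph{ACM Trans. Algorithms}, 10(3), 2014.

\bibitem{DS} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{Proc. 46th STOC}, 2014.

\bibitem{EMP} H.~Edelsbrunner, D.~Morozov, and V.~Pascucci. Persistence-sensitive simplification of functions on 2-manifolds. In \emph{Proc. 22nd SoCG}, 2006.

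\bibitem{FM} Z.~Friggstad and R.~Mousavi. An $O(\log k)$-approximation for directed Steiner tree in planar graphs. In \emph{Proc. 50th ICALP}, 2023.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson. The rectilinear Steiner tree problem is NP-complete. \emph{SIAM J. Appl. Math.}, 32:826--834, 1977.

\bibitem{GKR} N.~Garg, G.~Konjevod, and R.~Ravi. A polylogarithmic approximation algorithm for the group Steiner tree problem. \emph{J. Algorithms}, 37:66--84, 2000.

\bibitem{GVY} N.~Garg, V.~V. Vazirani, and M.~Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM J. Comput.}, 25:235--251, 1996.

\bibitem{GLL} F.~Grandoni, B.~Laekhanukit, and S.~Li. $O(\log^2k/\log\log k)$-approximation algorithm for directed Steiner tree: a tight quasi-polynomial-time algorithm. In \emph{Proc. 51st STOC}, 2019.

\bibitem{Gray} C.~Gray, F.~Kammer, M.~L\"offler, and R.~I. Silveira. Removing local extrema from imprecise terrains. \emph{Comput. Geom.}, 45:334--349, 2012.

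\bibitem{Kissi} M.~Kissi, M.~Pont, J.~A. Levine, and J.~Tierny. A practical solver for scalar data topological simplification. arXiv:2407.12399, 2024.

\bibitem{KM} D.~Koller and N.~Megiddo. Constructing small sample spaces satisfying given constraints. \emph{SIAM J. Discrete Math.}, 7:260--274, 1994.

\bibitem{KTK} M.~K. Kozlov, S.~P. Tarasov, and L.~G. Khachiyan. The polynomial solvability of convex quadratic programming. \emph{USSR Comput. Math. Math. Phys.}, 20(5):223--228, 1980.

\bibitem{LS} H.~Le and J.~Spalding-Jamieson. Flow-optimal separators for minor-free and induced-minor-free graphs in linear time via follow the regularized leader. arXiv:2611.05756, 2026.

\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM}, 46:787--832, 1999.

\bibitem{Mat} J.~Matou\v{s}ek. Near-optimal separators in string graphs. arXiv:1302.6482, 2013.

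\bibitem{SS} S.~Shalev-Shwartz. Online learning and online convex optimization. \emph{Found. Trends Mach. Learn.}, 4:107--194, 2012.

\bibitem{SvO} R.~I. Silveira and R.~van Oostrum. Flooding countries and destroying dams. Technical Report UU-CS-2007-032, Utrecht University, 2007.

\bibitem{Soille} P.~Soille. Optimal removal of spurious pits in grid digital elevation models. \emph{Water Resources Research}, 40(12), 2004.

\bibitem{Stout} Q.~F. Stout. Unimodal regression via prefix isotonic regression. \emph{Comput. Statist. Data Anal.}, 53:289--297, 2008.

\bibitem{Zel} A.~Zelikovsky. A series of approximation algorithms for the acyclic directed Steiner tree problem. \emph{Algorithmica}, 18:99--110, 1997.

\end{thebibliography}

\appendix

\section{From Flows to Balanced Cuts}

We prove Lemma~\ref{lem:flowcut} by the region-growing method of~\cite{LR,GVY}, applied to sets instead of edges.

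\begin{proof}[Proof of Lemma~\ref{lem:flowcut}]
For lengths $\lambda:\mathcal F\to\reals_{\ge0}$, let $d_\lambda(u,v)$ be the least total length of a route from $u$ to $v$, or $\infty$ if there is no route. Choose $\lambda$ to maximize
\[
\frac1{|U|^2}\sum_{u,v\in U}\min\{1,d_\lambda(u,v)\}\;-\;\frac1{8\beta}\sum_fw(f)\lambda(f).
\]
This is a linear program of polynomial size: replace $\min\{1,d_\lambda(u,v)\}$ by a variable $\phi_{uv}\in[0,1]$, for $u\in U$ and $v\in V$, subject to $\phi_{uu}=0$ and $\phi_{uv'}\le\phi_{uv}+\lambda(f)$ whenever $v,v'\in f$. Comparison with $\lambda=0$ shows that $\sum_fw(f)\lambda(f)\le8\beta$.

We claim that no ball of radius $1/4$ contains more than half of $U$. Suppose that some ball does, and let $W$ be its intersection with $U$. All distances within $W$ are at most $1/2$, so flows on $W$ exist. By the minimax theorem, their least congestion equals the maximum of the average $d_{\lambda'}$-distance over $W\times W$, taken over all $\lambda'\ge0$ with $\sum_fw(f)\lambda'(f)=1$. By hypothesis and scaling, there is a $\lambda'$ with $\sum_fw(f)\lambda'(f)=\beta$ whose average distance over $W\times W$ is at least $1$. Now $d_{\lambda+\xi\lambda'}\ge d_\lambda+\xi d_{\lambda'}$. For small $\xi>0$, replacing $\lambda$ by $\lambda+\xi\lambda'$ therefore increases the objective by at least $\xi/4-\xi/8$. This contradiction proves the claim.

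We now remove clusters one at a time until no vertex of $U$ remains. Call a member of $\mathcal F$ \emph{intact} if it meets no earlier cluster. Pick a remaining vertex $u\in U$, and let $Z_\rho$ be the set of remaining vertices within distance $\rho$ of $u$. For each intact $f$ at finite distance from $u$, let $I_f$ be the smallest interval containing $d_\lambda(u,v)$ for all $v\in f$. Its length is at most $\lambda(f)$. Define
\[
\vol(\rho)=\frac{8\beta}{n}+\sum_fw(f)\,\bigl|I_f\cap[0,\rho]\bigr| .
\]
The right derivative of $\vol$ is the weight of the intact sets that $Z_\rho$ splits. Since $\vol(1/4)\le(n+1)\vol(0)$, this derivative is at most $4\ln(n+1)\vol(\rho)$ for some $\rho\in[0,1/4)$. For that radius, the intact sets split by $Z_\rho$ have weight at most
\[
4\ln(n+1)\Bigl(\frac{8\beta}{n}+\sum_{f\text{ intact, }f\cap Z_\rho\ne\emptyset}w(f)\lambda(f)\Bigr).
\]
We find a ball with this property by examining the at most $n$ distinct balls of radius at most $1/4$, and make it the next cluster.

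There are at most $n$ clusters, and each $f$ appears in the last sum for at most one of them. A set that is split by a union of clusters is split by the first cluster that it meets, and it is intact at that time. Hence any union of clusters splits weight at most $4\ln(n+1)(8\beta+8\beta)=64\beta\ln(n+1)$.

Each cluster contains at most half of $U$. Adding clusters to $X$ until $|X\cap U|\ge|U|/4$ therefore gives a balanced set.
\end{proof}

\end{document}
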